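\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Infinite dimensional affine diffusions]{Infinite dimensional affine diffusions:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

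\begin{abstract}
We give a short construction of affine diffusions on the canonical state space of a Hilbert space. One estimate for the positive part of an It\^o process yields convergence of Lipschitz approximations, nonnegativity and pathwise uniqueness. This proves the existence theorem of Schmidt, Tappe and Yu for the volatility that their argument actually uses, for all starting points and without their summability and commutation conditions. Their theorem is stated for a different volatility, the positive square root of the dispersion operator. An example shows that it is false in that form. Weak existence and uniqueness in law hold for every continuous square root.
\end{abstract}

\maketitle

\section{Introduction}

Affine diffusions have a drift and a dispersion which depend affinely on the state. On the canonical state space $\R_+^m\times\R^n$ they belong to the class characterized in \cite{DFS}. A construction by stochastic differential equations (SDEs) is given in \cite[Thm.~8.1]{FM}; it selects a square root of the dispersion matrix to which the uniqueness criterion of Yamada and Watanabe \cite{YW} applies.

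Schmidt, Tappe and Yu \cite{STY} carried this construction over to Hilbert spaces. They transform the state space, obtain weak solutions from a compactly embedded subspace, prove pathwise uniqueness, and conclude with a modified Yamada--Watanabe theorem. Countable systems of square-root diffusions go back at least to \cite{SS}. Among later works the closest to ours is \cite{BDFK}, which treats such systems, with jumps, in a weighted $\ell^1$-cone. It uses finite dimensional approximations, a comparison principle, weak solutions and the Yamada--Watanabe theorem. The weak existence results of \cite{AT} require the Heine--Borel property, which our state space does not have.

Our aim is a direct proof of the existence theorem of \cite{STY}. The idea is to measure a random vector $Z$ by $\|\E[Z^+]\|$, so that the expectation is taken before the Hilbert norm. The scalar argument of \cite{YW} can then be run in every coordinate, and the coordinates are reassembled by a bounded operator. The resulting estimate shows that Lipschitz approximations form a Cauchy family, that their limit is nonnegative, and that it is the only solution. We need no transformation, compactness, weak solutions or finite dimensional existence theorem. The test function is that of \cite{YW}, used quantitatively as for Euler schemes in \cite{GR}, and passing to positive parts is the usual device in comparison theorems.

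The statement in \cite{STY} needs one correction. It prescribes the positive square root of the dispersion operator as volatility, whereas its proof works with a triangular square root; see Remark~\ref{rem-STY}. With the positive root the statement is false (Theorem~\ref{thm-counter}), so it cannot be proved literally. We prove it for the triangular root, under weaker hypotheses and for all starting points. We also prove it for the positive root whenever the two roots coincide, and in some further cases. For an arbitrary continuous root we obtain weak existence and uniqueness in law.

The paper proceeds as follows. Section~\ref{sec-affine} fixes the framework and defines the triangular root. Section~\ref{sec-existence} contains the existence result and its complete proof. Section~\ref{sec-examples} discusses the positive root and presents the counterexample, whose main estimate is proved in Appendix~\ref{app-proof}. The existence proof does not use these last two parts.

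\section{Affine coefficients on the canonical state space}\label{sec-affine}

Let $H$ be a separable Hilbert space with orthonormal basis $(e_k)_{k\in\N}$, and let $\N$ be the disjoint union of $I$ and $J$. The closed subspaces spanned by the two parts of the basis are $H_I$ and $H_J$, with projections $\pi_I$ and $\pi_J$. We write $x_k=\la x,e_k\ra$ and $x_I=\pi_Ix$, and $X^k$ for the coordinates of a process $X$. Inequalities, positive parts and absolute values of vectors are understood coordinatewise. The state space is
\[
\X=H_I^+\oplus H_J=\{x\in H: x_I\ge0\}.
\]
The trace norm and the Hilbert--Schmidt norm are $\|\cdot\|_1$ and $\|\cdot\|_2$, and $(u\otimes v)h=\la v,h\ra u$. We will use the Powers--St\o rmer inequality \cite[Lemma~4.1]{PS}: nonnegative self-adjoint trace class operators satisfy
\begin{equation}\label{PS}
\|Q^{1/2}-\tilde Q^{1/2}\|_2^2\le\|Q-\tilde Q\|_1 .
\end{equation}

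Throughout, the drift and the dispersion operator are
\[
\mu(x)=m_0+Mx,\qquad S(x)=n_0+Nx,
\]
where $m_0\in H$, $M\in L(H)$, $n_0\in L_1(H)$ and $N\in L(H,L_1(H))$. The operators $n_0$ and $Nx$, $x\in\X$, are self-adjoint and nonnegative. As in \cite{STY}, the drift points inward and the noise is parallel to the boundary:
\begin{equation}\label{boundary}
\la\mu(x),e_i\ra\ge0\quad\text{and}\quad S(x)e_i=0\qquad\text{whenever $x\in\X$, $i\in I$, $x_i=0$.}
\end{equation}

A \emph{root} of $S$ is a continuous mapping $\rho:\X\to L_2(H)$ with $\rho(x)\rho(x)^*=S(x)$. Let $W$ be an $H$-valued Wiener process with strictly positive trace class covariance $\Sigma_W$, and let $B=\Sigma_W^{-1/2}W$ be the associated cylindrical Wiener process. We study the SDE
\begin{equation}\label{SDE}
dX_t=\mu(X_t)\,dt+\rho(X_t)\,dB_t,\qquad X_0=\xi,
\end{equation}
whose solutions are required to be continuous, adapted and $\X$-valued. This is the SDE of \cite{STY} with volatility $\sigma=\rho\,\Sigma_W^{-1/2}$.

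Put $b=\pi_Im_0$, $A=\pi_IM|_{H_I}$, $n_k=Ne_k$, and $\lambda_i=\la n_ie_i,e_i\ra$ for $i\in I$.

\begin{lemma}\label{lem-coeff}
The coefficients have the following properties:
\begin{enumerate}[(i)]
\item $\pi_I\mu(x)=b+Ax_I$ for all $x\in H$, we have $b\ge0$, and $P:=A+\|A\|\,\Id$ maps $H_I^+$ into itself.
\item $S(x)=n_0+\sum_{i\in I}x_in_i$, and $n_0e_i=n_ke_i=0$ for distinct $i,k\in I$.
\item The sequences $(\Tr n_i)_{i\in I}$ and $(\lambda_i)_{i\in I}$ belong to $\ell^2(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Insert $x=0$ and $x=te_k$, $k\ne i$, into \eqref{boundary}, with $t\ge0$ if $k\in I$ and $t\in\R$ if $k\in J$. This gives $b_i\ge0$ and $n_0e_i=n_ke_i=0$. Letting $|t|\to\infty$, we see that $\la Me_k,e_i\ra$ is nonnegative for $k\in I\setminus\{i\}$ and zero for $k\in J$. For $j\in J$ both $n_j$ and $-n_j$ are nonnegative, so $n_j=0$. Finally, $x\mapsto\Tr Nx$ is a continuous linear functional, and $0\le\lambda_i\le\Tr n_i$.
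\end{proof}

Next we perform one step of a Cholesky factorization. Let $v_i=\lambda_i^{-1/2}n_ie_i$ if $\lambda_i>0$. If $\lambda_i=0$, then $n_ie_i=0$, and we put $v_i=0$. The \emph{triangular root} is
\[
\rho_\triangle(x)=\sum_{i\in I}\sqrt{x_i}\;v_i\otimes e_i+Q(x)^{1/2},\qquad
Q(x)=n_0+\sum_{i\in I}x_i\,(n_i-v_i\otimes v_i).
\]

\begin{lemma}\label{lem-root}
The mapping $\rho_\triangle$ is a root of $S$, and $\rho_\triangle(x)^*e_i=\sqrt{\lambda_ix_i}\,e_i$ for $i\in I$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality for the form $n_i$ gives $0\le v_i\otimes v_i\le n_i$. Hence $Q(x)\ge0$ and $\|v_i\|^2\le\Tr n_i$. By Lemma~\ref{lem-coeff} we have $\pi_Iv_i=\sqrt{\lambda_i}\,e_i$, and $Q(x)$ vanishes on $H_I$. This proves the formula for $\rho_\triangle(x)^*e_i$. It also shows that the mixed terms in $\rho_\triangle\rho_\triangle^*$ vanish, so $\rho_\triangle\rho_\triangle^*=S$. By \eqref{PS}, each of the two terms of $\rho_\triangle$ has squared Hilbert--Schmidt increments at most $\sum_i|x_i-y_i|\Tr n_i$. Continuity follows from Lemma~\ref{lem-coeff}(iii).
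\end{proof}

\section{Existence of affine diffusions}\label{sec-existence}

We state the existence result and compare it with \cite{STY} in Subsection~\ref{sec-form}, and prove it in Subsection~\ref{sec-proof}.

\subsection{Statement of the result}\label{sec-form}

\begin{definition}\label{def-strong}
The SDE \eqref{SDE} has a \emph{unique strong solution starting in $\X$} if there is a Borel mapping $F:\X\times C(\R_+;H)\to C(\R_+;H)$ such that:
\begin{enumerate}[(i)]
\item For each $x\in\X$ the process $F(x,W)$ is adapted to the completed filtration of $W$.
\item On every stochastic basis carrying $W$, and for every $\F_0$-measurable $\xi\in\X$, the process $F(\xi,W)$ solves \eqref{SDE}, and every solution is indistinguishable from it.
\end{enumerate}
\end{definition}

This implies the notion from \cite{RSZ} used in \cite{STY}, also after restriction to a smaller set of starting points with a finer topology.

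\begin{assumption}\label{ass}
We have $\rho(x)=\rho(x_I)$, and there is $\ell\in H_I$ with all $\ell_i>0$ such that
\[
\|\rho(x)^*e_i-\rho(y)^*e_i\|^2\le\ell_i\,|x_i-y_i|\qquad\text{for all $x,y\in\X$ and $i\in I$.}
\]
\end{assumption}

By Lemma~\ref{lem-root}, the triangular root always satisfies this assumption, with $\ell_i=\lambda_i+2^{-i}$.

\begin{theorem}\label{thm-main}
Let $\rho$ be a root of $S$.
\begin{enumerate}[(i)]
\item If Assumption~\ref{ass} holds, in particular if $\rho=\rho_\triangle$, then \eqref{SDE} has a unique strong solution starting in $\X$.
\item In any case, \eqref{SDE} has a weak solution for every initial law on $\X$. The law of the solution is unique and does not depend on $\rho$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-STY}
Let $\kappa_i=\|\pi_Jn_ie_i\|$. Choose $\nu_i>0$ with $\nu_i\to0$ and $(\lambda_i/\nu_i)\in\ell^2(I)$, and put $\X_0=\{x\in\X:(x_i/\nu_i)\in\ell^2(I)\}$. The existence theorem in \cite[Sec.~3.1]{STY} asserts a unique strong solution starting in $\X_0$ under these additional hypotheses:
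\begin{enumerate}[(a)]
\item $\Sigma_W$ is diagonal.
\item $\rho(x)$ is self-adjoint, which is there taken to mean $\rho(x)=S(x)^{1/2}$.
\item $\sum_{\lambda_i>0}(\kappa_i/\lambda_i)^2<\infty$.
\item $b\in\X_0$, the operator $A$ commutes with $\operatorname{diag}(\nu_i)$, and $\sum_i\|A^*e_i\|<\infty$.
\end{enumerate}
The proof passes to $\Lambda X$, where $\Lambda e_i=e_i-\lambda_i^{-1}\pi_Jn_ie_i$ if $i\in I$ and $\lambda_i>0$, and $\Lambda$ fixes the other basis vectors. It then identifies the new volatility $\Lambda S^{1/2}$ with $(\Lambda S\Lambda^*)^{1/2}$. These operators differ in general. For $S=\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ and $\Lambda=\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ they are $2^{-1/2}\left(\begin{smallmatrix}1&1\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$. On the other hand,
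\[
\Lambda\rho_\triangle(x)=\sum_{i\in I}\sqrt{\lambda_ix_i}\;e_i\otimes e_i+Q(x)^{1/2}
\]
is self-adjoint and nonnegative, and therefore equals $(\Lambda S(x)\Lambda^*)^{1/2}$. So the equation solved in \cite{STY} is exactly \eqref{SDE} with $\rho=\rho_\triangle$. For this equation Theorem~\ref{thm-main} dispenses with (a), (c) and (d), and replaces $\X_0$ by $\X$.
\end{remark}

\subsection{Proof of the result}\label{sec-proof}

Until the proof of part (ii) we suppose that Assumption~\ref{ass} holds. Put $\eta(\eps)=1/\log(1+1/\eps)$ for $\eps\in(0,1]$, and $\eta(0)=0$. Then $\eps\le\eta(\eps)$, and $\eta(\eps)\to0$ as $\eps\to0$. Everything rests on the following estimate.

\begin{lemma}\label{lem-key}
Let $\eps\in[0,1]$, and let $Z$ be a continuous adapted $H_I$-valued process such that $t\mapsto\E\|Z_t\|$ is locally bounded. Suppose that $dZ^i=a^i\,dt+dL^i$ for each $i\in I$, with a continuous local martingale $L^i$, where
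\[
a^i\le(AZ)_i\qquad\text{and}\qquad d\la L^i\ra\le8\ell_i\big(|Z^i|+\eps^2\ell_i\big)\,dt .
\]
Then
\[
\|\E[Z_t^+]\|\le e^{2\|A\|t}\Big(\|\E[Z_0^+]\|+(1+4t)\,\eta(\eps)\,\|\ell\|\Big),\qquad t\ge0.
\]
\end{lemma}

\begin{proof}
It suffices to treat $\eps>0$, since the case $\eps=0$ follows in the limit. Write $\eta=\eta(\eps)$ and fix $i\in I$. Let $\varphi$ vanish on $(-\infty,0]$ and satisfy
\[
\varphi'(z)=\min\Big\{1,\ \eta\log\Big(1+\frac{z}{\eps^2\ell_i}\Big)\Big\},\qquad z\ge0.
\]
Then $\varphi'(z)=1$ for $z\ge\eps\ell_i$, and
\[
z^+-\eta\ell_i\le\varphi(z)\le z^+,\qquad 0\le\varphi''(z)\le\frac{\eta}{|z|+\eps^2\ell_i}.
\]
It\^o's formula applies, because $\varphi$ is $C^1$ and $\varphi''$ is bounded and has only two jumps. The second order term is at most $4\eta\ell_i\,dt$. The stochastic integral is a martingale, because $\E\la L^i\ra_t<\infty$. On $\{Z^i>0\}$ we have $a^i\le(PZ)_i\le(PZ^+)_i$ by Lemma~\ref{lem-coeff}, and elsewhere $\varphi'(Z^i)=0$. Hence $\varphi'(Z^i)a^i\le(PZ^+)_i$. Taking expectations, we find that $u(t)=\E[Z_t^+]$ satisfies, in every coordinate,
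\[
0\le u(t)\le u(0)+(1+4t)\,\eta\,\ell+\int_0^tPu(s)\,ds .
\]
Now take norms, use $\|P\|\le2\|A\|$, and apply Gronwall's inequality.
\end{proof}

We turn to the approximations. For $r\in\R$ put $g_i^0(r)=\rho(r^+e_i)^*e_i\in H$. By Assumption~\ref{ass} and \eqref{boundary},
\[
\rho(x)^*e_i=g_i^0(x_i),\qquad g_i^0(0)=0,\qquad\|g_i^0(r)-g_i^0(s)\|^2\le\ell_i|r-s|.
\]
For $\eps\in(0,1]$ let $g_i^\eps$ be the piecewise linear interpolation of $g_i^0$ on the grid $\eps^2\ell_i\mathbb{Z}$. It has Lipschitz constant at most $1/\eps$, and it differs from $g_i^0$ by at most $\eps\ell_i$. Therefore
\begin{equation}\label{g}
\|g_i^\eps(r)-g_i^\delta(s)\|^2\le8\ell_i\big(|r-s|+\eps^2\ell_i\big),\qquad0\le\delta\le\eps\le1 .
\end{equation}
For $y\in H_I$ define $G^\eps(y)=\sum_{i\in I}e_i\otimes g_i^\eps(y_i)$. Summing \eqref{g} gives
\begin{equation}\label{G}
\|G^\eps(y)-G^\delta(z)\|_2^2\le8\big\la\ell,|y-z|\big\ra+8\eps^2\|\ell\|^2 .
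\end{equation}
As $G^\eps(0)=0$, each $G^\eps$ maps into $L_2(H,H_I)$ and has linear growth. It is Lipschitz continuous if $\eps>0$, and $G^0(x_I)=\pi_I\rho(x)$ for $x\in\X$. Consider the $H_I$-valued equations
\begin{equation}\label{Y}
dY_t=(b+AY_t)\,dt+G^\eps(Y_t)\,dB_t,\qquad\eps\in[0,1].
\end{equation}
By linear growth, any solution with bounded initial value has $\E\sup_{t\le T}\|Y_t\|^2<\infty$ for all $T$.

\begin{proposition}\label{prop-stable}
Let $Y$ and $Y'$ solve \eqref{Y} with parameters $\eps\ge\delta\ge0$ and bounded initial values, and put $Z=Y-Y'$. Then
\[
\E\sup_{t\le T}\|Z_t\|^2\le C\big(\E\|Z_0\|^2+\E\|Z_0\|+\eta(\eps)\big),
\]
where $C$ depends only on $T$, $\|A\|$ and $\|\ell\|$.
\end{proposition}

\begin{proof}
By \eqref{g}, Lemma~\ref{lem-key} applies to $Z$ and to $-Z$. Together with \eqref{G} this gives, for $t\le T$,
\[
\E\|G^\eps(Y_t)-G^\delta(Y_t')\|_2^2\le8\|\ell\|\,\big\|\E|Z_t|\big\|+8\eps^2\|\ell\|^2\le C'\big(\E\|Z_0\|+\eta(\eps)\big).
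\]
The drift of $Z$ is $AZ$, so the inequalities of Doob and Gronwall finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(i)]
\emph{Step 1: the nonnegative coordinates.} Let $\xi$ be bounded. For $\eps>0$ equation \eqref{Y} has Lipschitz coefficients, and hence a solution $Y^\eps$ starting at $\xi_I$; see \cite[Chap.~7]{DZ}. By Proposition~\ref{prop-stable} the $Y^\eps$ converge in $L^2(\Omega;C([0,T];H_I))$ for every $T$ as $\eps\to0$. By \eqref{G} the limit $Y$ solves \eqref{Y} with $\eps=0$. The same proposition with $\eps=\delta=0$ shows that it is the only solution. Since $b\ge0$, Lemma~\ref{lem-key} applies to $Z=-Y$ with $\eps=0$, and shows that $Y\ge0$. An unbounded $\xi$ is handled by working separately on the events $\{k\le\|\xi\|<k+1\}\in\F_0$.

\emph{Step 2: the remaining coordinates.} Let $X$ be the unique continuous solution of the linear integral equation
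\begin{equation}\label{linear}
X_t=\xi+\int_0^t(m_0+MX_s)\,ds+\int_0^t\rho(Y_s)\,dB_s .
\end{equation}
By Lemma~\ref{lem-coeff} the difference $X_I-Y$ solves $\dot z=Az$, $z(0)=0$. Thus $X_I=Y$, so $X$ is $\X$-valued and solves \eqref{SDE}. Conversely, the projection to $H_I$ of any solution of \eqref{SDE} solves \eqref{Y} with $\eps=0$, and hence equals $Y$. That solution therefore satisfies \eqref{linear}, and equals $X$.

\emph{Step 3: the mapping $F$.} If initial values converge uniformly on $\Omega$, then the solutions converge in probability in $C(\R_+;H)$. For $Y$ this follows from Proposition~\ref{prop-stable}, on each of the events above. For $X$ it then follows from \eqref{linear} and the continuity of $\rho$.

Solving on the canonical space of $W$, we write the solution started at $x\in\X$ as $F^x(W)$, with an adapted Borel mapping $F^x$. Let $d$ be a bounded metric on $C(\R_+;H)$. Let $p_k(x)$ be the first point $p$ of a fixed dense sequence in $\X$ with
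\[
\|p-x\|+\E\,d\big(F^p(W),F^x(W)\big)<2^{-k}.
\]
Define $F(x,w)=\lim_kF^{p_k(x)}(w)$ where the limit exists, and $F(x,w)=0$ elsewhere. Then $F$ is Borel, and for each $x$ the limit exists and equals $F^x(W)$ almost surely. An $\F_0$-measurable $\xi$ is independent of $W$, so $F^{p_k(\xi)}(W)\to F(\xi,W)$ almost surely. As $p_k(\xi)$ takes countably many values, $F^{p_k(\xi)}(W)$ is the solution started at $p_k(\xi)$. Hence $F(\xi,W)$ is the solution started at $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(ii)]
We use the standard rotation of the noise. Let $\rho$ and $\tilde\rho$ be two roots, with polar decompositions $\rho=S^{1/2}U$ and $\tilde\rho=S^{1/2}\tilde U$. Then $V=\tilde U^*U$ is a partial isometry with $\tilde\rho V=\rho$ and $\tilde\rho VV^*=\tilde\rho$. It is strongly measurable in $x$, being the strong limit of $\tilde\rho^*(S+\delta)^{-1}\rho$ as $\delta\downarrow0$. Let $X$ solve \eqref{SDE}, and adjoin an independent cylindrical Wiener process $B'$. By L\'evy's theorem,
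\[
d\tilde B=V(X)\,dB+(\Id-VV^*)(X)\,dB'
\]
defines a cylindrical Wiener process, and $\tilde\rho(X)\,d\tilde B=\rho(X)\,dB$. So all roots give the same set of laws of solutions, and the claim follows from part (i) for $\rho_\triangle$.
\end{proof}

\section{Examples}\label{sec-examples}

This section concerns the positive root $\rho=S^{1/2}$, which is continuous by \eqref{PS}.

\subsection{Cases in which the positive root can be used}

If all $\kappa_i$ vanish, then $v_i=\sqrt{\lambda_i}\,e_i$ and $S^{1/2}=\rho_\triangle$. Thus Theorem~\ref{thm-main}(i) covers the processes of Ornstein--Uhlenbeck and Cox--Ingersoll--Ross type in \cite[Sec.~4]{STY}, now with an arbitrary inward pointing affine drift.

Suppose instead that each $e_i$, $i\in I$, lies in a closed subspace which is invariant under all $S(x)$, and on which $S(x)$ depends only on $x_i$. Applying \eqref{PS} on this subspace gives Assumption~\ref{ass} for $S^{1/2}$, with $\ell_i=\Tr n_i+2^{-i}$. This covers the case that $I$ has one element, and the processes of Heston type in \cite[Sec.~4]{STY} when $n_0$ is diagonal.

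\subsection{An equation without strong solution}

\begin{theorem}\label{thm-counter}
There are coefficients satisfying (a)--(d) of Remark~\ref{rem-STY}, with $\mu=0$ and $\rho=S^{1/2}$, and a point $x^*\in\X_0$, such that no solution of \eqref{SDE} started at $x^*$ is adapted to the completed filtration of $W$.
\end{theorem}

The example has infinite $I$; we do not decide whether one with finite $I$ exists. As in Tsirelson's equation \cite{Ts}, additional randomness enters through an infinite chain of dependencies. Here the direction of the noise driving coordinate $i$ turns when coordinate $i+1$ dies out.

Denote the bases of $H_I$ and $H_J$ by $(e_i)_{i\ge1}$ and $(f_i)_{i\ge1}$, and let $\Sigma_W$ be diagonal. With $c_i=2^{-i}$ and $h_i=2^{-i^2}$ put $x^*=\sum_ih_i^{10}e_i$ and
\[
S(x)=\sum_{i\ge1}\Big(4h_i^8\,x_i\,(e_i+c_if_i)\otimes(e_i+c_if_i)+4h_i^{10}h_{i+1}^{-8}\,x_{i+1}\,f_i\otimes f_i\Big).
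\]
Both coefficient sequences are summable, and \eqref{boundary} holds. We have $\lambda_i=4h_i^8$ and $\kappa_i/\lambda_i=c_i$, which gives (c), and (d) is trivial. Since $x_i^*\le\lambda_i$, we have $x^*\in\X_0$ for every admissible choice of $\nu$.

On the span of $e_i$ and $f_i$, the operator $S(x)$ is a matrix $\Sigma=\left(\begin{smallmatrix}p&cp\\cp&c^2p+q\end{smallmatrix}\right)$. By the Cayley--Hamilton theorem, $\Sigma^{1/2}$ is a nonnegative multiple of $\Sigma+\sqrt{pq}\,\Id$. For $p>0$ its first row therefore has length $\sqrt p$ and direction $(\sqrt p+\sqrt q,\,c\sqrt p)$. Let $X$ be a solution started at $x^*$, and put $R^i=h_i^{-4}\sqrt{X^i}$. Then $R_0^i=h_i$ and $d(R^i)^2=2R^i\,d\beta^i$, where
\begin{equation}\label{angle}
d\beta^i=\cos\theta^i\,dB^i+\sin\theta^i\,d\tilde B^i,\qquad
\tan\theta^i=\frac{c_iR^i}{R^i+h_i^{-3}R^{i+1}} .
\end{equation}
Here $B^i$ and $\tilde B^i$ are the coordinates of $B$ along $e_i$ and $f_i$, which we call the $i$th \emph{block} of the noise. We take $\theta^i\in[0,\pi/4]$, and $\tan\theta^i=c_i$ whenever $R^{i+1}=0$.

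By L\'evy's theorem the $\beta^i$ are independent Brownian motions. So the $R^i$ are independent Bessel processes of dimension zero. We recall from \cite[Chap.~XI]{RY} that such a process $R$ is a function of its initial value $r$ and its driving Brownian motion $\beta$. It is absorbed at zero at a finite time $\tau$, and
\begin{equation}\label{Bessel}
dR=d\beta-\frac{dt}{2R}\quad\text{on $[0,\tau)$},\qquad\P(\tau\le t)=e^{-r^2/(2t)} .
\end{equation}

Now suppose that $X=F(W)$ is adapted to the completed filtration of $W$. Fix $n$, obtain $W'$ from $W$ by replacing the $n$th block with an independent copy, and put $X'=F(W')$. We work in the filtration generated by $W$ and $W'$, and mark the quantities belonging to $X'$ by a prime. Let $\tau_i$ be the absorption time of $R^i$, and let
\[
D_i=\{|\tau_i-\tau_i'|\ge h_i^4\}.
\]
The next lemma, proved in Appendix~\ref{app-proof}, says that a discrepancy is handed down from level to level.

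\begin{lemma}\label{lem-cascade}
There are constants $C$ and $i_0$, independent of $n$, such that $\P(D_{i+1}\setminus D_i)\le Cc_i$ for $i_0\le i<n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-counter}]
The Brownian motions $\beta^n$ and $\beta'^{\,n}$ are orthogonal, so $\tau_n$ and $\tau_n'$ are independent. By \eqref{Bessel} their density is at most $2h_n^{-2}$, and hence $\P(D_n^c)\le4h_n^2$. Fix $k\ge i_0$ with $2Cc_k\le1/2$. Lemma~\ref{lem-cascade} gives $\P(D_k)\ge1/2-4h_n^2$ for all $n>k$. However, $\tau_k$ is a measurable function of the sequence of blocks, and so it can be approximated in probability by functions of finitely many blocks. Hence $\P(D_k)\to0$ as $n\to\infty$, a contradiction.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem-cascade}}\label{app-proof}

We drop the index $i$ from $h,c,R,\beta,\theta,\tau,B,\tilde B$. Note that $h_{i+1}=hc^2/2$, and that $h$ is smaller than any given power of $c$ once $i$ is large. We call an event \emph{likely} if its complement has probability $O(c)$, with an absolute constant. Let $T_1\le T_2$ be the minimum and the maximum of $\tau_{i+1}$ and $\tau_{i+1}'$. Put $\Delta=R-R'$ and $\Gamma=\beta-\beta'$. A star on a process denotes the supremum of its absolute value over $[0,T_2]$.

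\smallskip
\emph{Step 1: up to time $T_2$ the drift is negligible.} By \eqref{Bessel} we have $\P(T_2>h^2c^3)\le h_{i+1}^2/(h^2c^3)\le c$. By Doob's inequality it is likely that $|\beta|,|\beta'|\le h/4$ on $[0,h^2c^3]$. In that case \eqref{Bessel} shows that $R,R'\ge h/2$ on this interval. It is therefore likely that $R,R'\ge h/2$ on $[0,T_2]$ and
\[
\Delta_t=\Gamma_t+\int_0^t\frac{\Delta_s}{2R_sR_s'}\,ds\quad(t\le T_2),\qquad\int_0^{T_2}\frac{ds}{2R_sR_s'}\le2c^3 .
\]
Then $\Delta^*\le2\Gamma^*$, and so
\begin{equation}\label{Delta}
|\Delta_{T_2}|\ge|\Gamma_{T_2}|-4c^3\,\Gamma^* .
\end{equation}

\emph{Step 2: between $T_1$ and $T_2$ a gap opens.} Define $\hat\beta$ as in \eqref{angle}, but with $\theta$ replaced by $0$ before time $\tau_{i+1}$, and define $\hat\beta'$ likewise. Before that time we have $\theta^2\le\theta\le h^3R/R^{i+1}$. By localization, \eqref{Bessel} gives $\E R_t\le h$ and $\E\int_0^{\tau_{i+1}}dt/R_t^{i+1}\le2h_{i+1}$. Since $R$ and $R^{i+1}$ are independent,
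\[
\E\sup_{t\ge0}|\beta_t-\hat\beta_t|^2\le4\,\E\int_0^{\tau_{i+1}}\theta_t^2\,dt\le8h^5 .
\]
The same holds with primes. So, with $\hat\Gamma=\hat\beta-\hat\beta'$, it is likely that $(\Gamma-\hat\Gamma)^*\le2h^{9/4}$.

Let $\alpha=\arctan c$ and $\gamma=2\sin(\alpha/2)\ge c/2$. Let $w$ be the increment after time $T_1$ of the standard Brownian motion $\gamma^{-1}\big((\cos\alpha-1)B+(\sin\alpha)\tilde B\big)$. As $i<n$, both solutions use the same $i$th block. Hence $\hat\Gamma=0$ on $[0,T_1]$, and $|\hat\Gamma_t|=\gamma|w_{t-T_1}|$ on $[T_1,T_2]$.

We claim that $w$ is independent of $\delta=T_2-T_1$. Consider the one of $R^{i+1}$ and $R'^{\,i+1}$ which is absorbed last, choosing the first in case of a tie; this choice is $\F_{T_1}$-measurable. Let $\bar w$ be the increment after $T_1$ of its driving Brownian motion. The processes $w$ and $\bar w$ are built from different blocks. By L\'evy's theorem they form a planar Brownian motion independent of $\F_{T_1}$. Since $\delta$ is a function of $\bar w$ and an $\F_{T_1}$-measurable initial value, the claim follows.

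By scaling, it is thus likely that $|w_\delta|\ge c\sqrt\delta$ and $\sup_{t\le\delta}|w_t|\le\sqrt\delta/c$. On $D_{i+1}$ we have $\sqrt\delta\ge h_{i+1}^2=h^2c^4/4$. If $D_{i+1}$ and all these likely events occur, then \eqref{Delta} gives, for large $i$,
\[
|\Delta_{T_2}|\ge\gamma\sqrt\delta\,(c-4c^2)-4h^{9/4}\ge\tfrac1{16}h^2c^6-4h^{9/4}\ge h^2c^7 .
\]
We have shown that $\P(D_{i+1}\setminus E)=O(c)$, where
\[
E=\big\{R_{T_2}\ge h/2,\ R_{T_2}'\ge h/2,\ |\Delta_{T_2}|\ge h^2c^7\big\}\in\F_{T_2}.
\]

\emph{Step 3: after $T_2$ the gap widens.} We work on $E$, and by symmetry on the part where $\Delta_{T_2}>0$. After $T_2$ both angles equal $\alpha$, so $d\beta=d\beta'$. On $[T_2,\tau')$ we therefore have $d\Delta=\Delta\,dt/(2RR')$. Thus $\Delta$ increases, $R\ge\Delta>0$, and $\tau>\tau'$. By It\^o's formula, $V=R^{-1}\Delta^{-3}$ satisfies
\[
dV=-\frac VR\,d\beta+\frac32\,V\Big(\frac1{R^2}-\frac1{RR'}\Big)\,dt .
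\]
As $R'<R$, it is a bounded supermartingale on $[T_2,\tau']$. At time $\tau'$ we have $\Delta=R$, whence
\[
\E\big[R_{\tau'}^{-4}\,\big|\,\F_{T_2}\big]\le V_{T_2}\le2h^{-7}c^{-21}.
\]
By the strong Markov property, \eqref{Bessel} and the inequality $e^{-z}\le z^{-2}$ for $z>0$,
\[
\P\big(\tau-\tau'<h^4\,\big|\,\F_{\tau'}\big)=\exp\Big(-\frac{R_{\tau'}^2}{2h^4}\Big)\le4h^8R_{\tau'}^{-4}.
\]
Hence $\P(E\setminus D_i)\le8hc^{-21}=O(c)$. Together with Step~2 this proves the lemma. \qed

\end{document}
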